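\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vd}{\mathbb{V}^d_\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Singular limit and critical Lane--Emden equations]{Short proofs for the singular limit and the critical Lane--Emden equation on lattice graphs}
\author{Claude}
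\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of the two principal results of He and Ji on lattice graphs. The first says that ground states of the nonlinear Schr\"odinger equation on $\eps\Z^d$ converge in $H^1(\R^d)$ to the Euclidean ground state as $\eps\to0$. The second says that, for $d\geq3$, the best constant in the critical Sobolev inequality on $\Z^d$ is attained, so that the critical Lane--Emden equation has a positive solution. Both are deduced from a bound on the error in Jensen's inequality, which compares the lattice with $\R^d$ directly. For the critical problem, one test function serves in all dimensions, and the extremal function is obtained by varying a minimizing sequence at a single vertex. As a by-product, the convergence rate of the ground state levels improves from $O(\eps^\theta)$, where $\theta\leq1$ depends on the exponent, to $O(\eps^2)$.
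\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The standard finite difference approximation of the Laplacian on $\R^d$ is
\[
\Delta_\eps u(x):=\frac1{\eps^2}\sum_{i=1}^d\bigl(u(x+\eps e_i)+u(x-\eps e_i)-2u(x)\bigr).
\]
It is also the Laplacian of the lattice graph with vertex set $\Vd:=\eps\Z^d$. One may therefore ask when a variational problem on this graph behaves like its Euclidean counterpart, and when it does not.

Let $2^*:=\frac{2d}{d-2}$ if $d\geq3$, and $2^*:=\infty$ if $d=1,2$. For $p\in(2,2^*)$ and $\omega>0$, the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
-\Delta\varphi+\omega\varphi=\abs{\varphi}^{p-2}\varphi\quad\text{in }\R^d
\end{equation}
has exactly one positive solution $\varphi_\omega\in H^1(\R^d)$ with its maximum at the origin. This solution is bounded, and all positive $H^1$ solutions are its translates, see \cite{Caz,Kw}. It minimizes the action on the Nehari manifold and, if $p<2+\frac4d$, the energy at fixed mass.

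Lattice solutions close to $\varphi_\omega$ were constructed perturbatively by Bambusi and Penati \cite{BP} for $d\leq2$, and by Jenkinson and Weinstein \cite{JW} for $p=4$ and $d\leq3$. Dovetta \cite{Do} proved by variational arguments that ground states on metric grids converge to $\varphi_\omega$ as the edge length vanishes. He and Ji \cite[Theorems 1.1 and 1.3]{HJ} obtained the same conclusion on $\Vd$. They showed that the ground state levels converge at the rate $O(\eps^\theta)$, where $\theta=\min\{1,\,d-\frac{d-2}2p\}$.

At the critical exponent the lattice behaves differently. Hua and Li \cite{HL} found extremal functions for the embedding $D^{1,2}(\Z^d)\subset\ell^p(\Z^d)$ when $p>2^*$, and left the case $p=2^*$ open. He and Ji \cite[Theorem 1.8]{HJ} settled it. They proved that the lattice constant differs strictly from the Euclidean one and is attained, which gives a positive solution of
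\begin{equation}\label{eq:le}
-\Delta_1u=u^{2^*-1}\quad\text{in }\Z^d .
\end{equation}
Ji and Sheng have since applied these theorems to Hardy--Sobolev--Maz'ya inequalities \cite{JS1} and to normalized mountain-pass solutions \cite{JS2}. The latter paper also contains a second-order expansion of the mass for $p=2+\frac4d$. Garay and Novoa \cite{GN} constructed positive solutions of the Lane--Emden equation for exponents slightly below the critical one, and refer to \cite{HJ} for the critical case.

The proofs in \cite{HJ} pass from the lattice to a metric grid, and then to $\R^d$ through the estimates of \cite{Do}. The errors are of first order and involve $L^{2p-2}$ norms. Controlling them takes Gagliardo--Nirenberg inequalities on the graphs, and a separate argument for $p>\frac{2^*}2+1$.

Our starting point is that piecewise affine interpolation is an averaging operation which preserves integrals. The $p$-th power of the $L^p$ norm therefore changes exactly by the integrated error in Jensen's inequality, and this error is of second order. The resulting estimate, Lemma \ref{lem:ext}, holds for all $d\geq1$ and all exponents $q\geq2$. It replaces the metric grid and all the graph inequalities just mentioned.

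\subsection{The functional setting}

We give each vertex of $\Vd$ the weight $\eps^d$. For $u:\Vd\to\R$ and $q\in[2,\infty)$, set
\[
\norm{u}_q^q:=\eps^d\sum_{x\in\Vd}\abs{u(x)}^q,\qquad
D(u):=\eps^{d-2}\sum_{x\in\Vd}\sum_{i=1}^d\abs{u(x+\eps e_i)-u(x)}^2,
\]
and $\norm u_\infty:=\sup\abs u$. The space $H^1(\Vd)$ is $\ell^2(\Vd)$. For a function $v$ on $\R^d$, we write $\norm v_q$ for the Lebesgue norm and $D(v):=\int_{\R^d}\abs{\nabla v}^2$. On either space $X\in\{\Vd,\R^d\}$, define
\[
Q_\omega(u):=D(u)+\omega\norm u_2^2,\qquad
J_\omega(u):=\frac12Q_\omega(u)-\frac1p\norm u_p^p,\qquad
E(u):=\frac12D(u)-\frac1p\norm u_p^p,
\]
and the levels
\begin{align*}
\cJ_X(\omega)&:=\inf\bigl\{J_\omega(u):u\in H^1(X)\setminus\{0\},\ Q_\omega(u)=\norm u_p^p\bigr\},\\
\cE_X(\mu)&:=\inf\bigl\{E(u):u\in H^1(X),\ \norm u_2^2=\mu\bigr\}.
\end{align*}
The minimizers are called action ground states and energy ground states, respectively.

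On $\Vd$, action ground states exist for all $p>2$ and $\omega>0$ by \cite[Theorem 1.1]{HX}. Energy ground states exist for all $p\in(2,2+\frac4d)$ and $\mu>0$ by \cite[Theorems 2.1 and 3.1]{We}. (A rescaling reduces both statements to $\eps=1$.) Since $D(\abs u)\leq D(u)$, they can be taken nonnegative. They then solve
\begin{equation}\label{eq:dnls}
-\Delta_\eps u+\lambda u=u^{p-1}\quad\text{in }\Vd,
\end{equation}
with $\lambda=\omega$ in the first case and
\[
\lambda=\cL(u):=\frac{\norm u_p^p-D(u)}{\norm u_2^2}
\]
in the second. If a nonnegative solution of \eqref{eq:dnls} vanishes at a vertex, then it vanishes at the neighbours of that vertex, and hence everywhere. So these ground states are positive.

Next we recall the extension operator of \cite{Do,HJ}. Given $x\in\Vd$ and a permutation $\sigma$ of $\{1,\dots,d\}$, let $T_{x,\sigma}$ be the simplex with vertices
\begin{equation}\label{eq:simplex}
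x_0=x,\qquad x_j=x_{j-1}+\eps e_{\sigma(j)}\quad(1\leq j\leq d).
\end{equation}
These simplices form the Freudenthal--Kuhn triangulation of $\R^d$. Each has volume $\eps^d/d!$ and diameter $\sqrt d\,\eps$. We denote by $\cA u$ the continuous function that equals $u$ on $\Vd$ and is affine on every $T_{x,\sigma}$. Clearly $\cA u\geq0$ if $u\geq0$.

In the notation of \cite{HJ}, our $\cA$ is $\hat{\cA}$, and our levels are
\[
\cJ_{\Vd}(\omega)=\eps^{d-1}\hat{\cJ}_{\Vd}(\omega),\qquad
\cE_{\Vd}(\mu)=\eps^{d-1}\hat{\cE}_{\Vd}(\mu/\eps^d).
\]
The ground states and the multiplier $\cL$ are the same as there.

\subsection{Main results}

\subsubsection{Singular limits of action and energy ground states}
The next two theorems are \cite[Theorems 1.1 and 1.3]{HJ}, with $\eps^2$ in place of $\eps^\theta$.

\begin{theorem}\label{th:action}
Let $d\geq1$, $p\in(2,2^*)$ and $\omega>0$.
\begin{enumerate}[label=\rm(\roman*)]
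\item There is $C=C(d,p,\omega)$ such that $\abs{\cJ_{\Vd}(\omega)-\cJ_{\R^d}(\omega)}\leq C\eps^2$ for all small $\eps>0$.
\item For any choice of positive action ground states $u_\eps$ on $\Vd$, there are $x_\eps\in\R^d$ such that $(\cA u_\eps)(\cdot+x_\eps)\to\varphi_\omega$ in $H^1(\R^d)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

For $p<2+\frac4d$ and $\mu>0$, let $\omega_\mu$ be the unique frequency with $\norm{\varphi_{\omega_\mu}}_2^2=\mu$.

\begin{theorem}\label{th:energy}
Let $d\geq1$, $p\in(2,2+\frac4d)$ and $\mu>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $C=C(d,p,\mu)$ such that $\abs{\cE_{\Vd}(\mu)-\cE_{\R^d}(\mu)}\leq C\eps^2$ for all small $\eps>0$.
\item For any choice of positive energy ground states $u_\eps$ of mass $\mu$ on $\Vd$, there are $x_\eps\in\R^d$ such that $(\cA u_\eps)(\cdot+x_\eps)\to\varphi_{\omega_\mu}$ in $H^1(\R^d)$ as $\eps\to0$. Moreover, $\cL(u_\eps)\to\omega_\mu$.
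\end{enumerate}
\end{theorem}

\subsubsection{The best constant in the critical Sobolev inequality}
Let $d\geq3$ and $\eps=1$. Denote by $C_c(\Z^d)$ the space of finitely supported functions, and by $D^{1,2}(\Z^d)$ its completion in the norm $D(\cdot)^{1/2}$. For $X\in\{\Z^d,\R^d\}$, set
\[
S_X:=\inf_{u\in D^{1,2}(X)\setminus\{0\}}\frac{D(u)}{\norm u_{2^*}^2}.
\]
The following theorem is \cite[Theorem 1.8]{HJ}, which is phrased in terms of the constants $K_{2^*,X}=S_X^{-2^*/2}$.

\begin{theorem}\label{th:critical}
Let $d\geq3$. Then
\[
S_{\Z^d}<2d-1<S_{\R^d},
\]
and $S_{\Z^d}$ is attained by a positive function $u\in D^{1,2}(\Z^d)$ which solves \eqref{eq:le}.
\end{theorem}

We keep the general strategy of \cite{Do,HJ}. Extended ground states form a Euclidean minimizing sequence, and in the critical case the strict inequality between the constants prevents vanishing. Besides the comparison estimate, two steps of the proof of Theorem \ref{th:critical} become simpler.

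First, the strict inequality is proved in \cite[Lemma 6.2]{HJ} with two test functions, and with separate computations for even $d$, for odd $d\geq9$, and for $d=3,5,7$. We use a single function supported on $2d+1$ vertices, which appears in \cite[Appendix A]{HJ} for metric grids of dimension $d\geq6$.

Second, we do not split the minimizing sequence. Instead we perturb it at one vertex and pass to the limit, which yields the equation at once. This is a discrete form of a device used by Brezis and Lieb \cite{BL}.

\subsection{Organization of the paper}
Section \ref{sec:connections} contains the comparison between $\Vd$ and $\R^d$. Theorems \ref{th:action} and \ref{th:energy} are proved in Section \ref{sec:limit}. Theorem \ref{th:critical} is proved in Section \ref{sec:critical}, which relies only on Lemma \ref{lem:ext} and the value of $S_{\R^d}$, and can be read right after that lemma. No result of \cite{Do} or \cite{HJ} is used in the proofs.

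The letter $C$ stands for positive constants that depend only on $d$, $p$, and $\omega$ or $\mu$.

\section{Connections between lattice graphs and \texorpdfstring{$\R^d$}{Rd}}\label{sec:connections}

Let $q\geq2$, let $\nu$ be a probability measure, and let $f$ be a measurable function with $\abs f\leq M$ and mean $\bar f:=\int f\,d\nu$. Then
\begin{equation}\label{eq:jensen}
0\leq\int\abs f^q\,d\nu-\abs{\bar f}^q\leq q^2M^{q-2}\int\abs{f-\bar f}^2\,d\nu .
\end{equation}
Indeed, the second derivative of $\abs t^q$ lies between $0$ and $q^2M^{q-2}$ on $[-M,M]$. Expand $\abs t^q$ about $\bar f$ by Taylor's formula, put $t=f$, and integrate. The linear term has mean zero, and \eqref{eq:jensen} follows.

We first apply \eqref{eq:jensen} to the extension operator. The identity $D(\cA u)=D(u)$ below is known, see \cite{BP,Do,HJ}.

\begin{lemma}\label{lem:ext}
Let $u\in H^1(\Vd)$ and $q\geq2$. Then $\cA u\in H^1(\R^d)$, $D(\cA u)=D(u)$, and
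\[
0\leq\norm u_q^q-\norm{\cA u}_q^q\leq dq^2\eps^2\norm u_\infty^{q-2}D(u).
\]
\end{lemma}

\begin{proof}
On the simplex $T=T_{x,\sigma}$ with vertices \eqref{eq:simplex} and barycentric coordinates $\lambda_0,\dots,\lambda_d$, we have
\[
\cA u(y)=\sum_{j=0}^d\lambda_j(y)u(x_j),\qquad
\partial_{\sigma(j)}\cA u=\frac{u(x_j)-u(x_{j-1})}{\eps}\quad(1\leq j\leq d).
\]
Fix $\sigma$. As $x$ runs through $\Vd$, so does each $x_j$. The numbers $\int_T\lambda_j$ do not depend on $x$, and their sum is $\abs T=\eps^d/d!$. Hence
\begin{equation}\label{eq:sums}
\sum_{x\in\Vd}\int_{T_{x,\sigma}}\abs{\nabla\cA u}^2=\frac{D(u)}{d!},\qquad
\sum_{x\in\Vd}\int_{T_{x,\sigma}}\sum_{j=0}^d\lambda_j\abs{u(x_j)}^q=\frac{\norm u_q^q}{d!}.
\end{equation}
Summing the first identity over $\sigma$ gives $D(\cA u)=D(u)$.

For $y$ in the interior of $T$, we have $\abs{u(x_j)-\cA u(y)}\leq\sqrt d\,\eps\abs{\nabla\cA u(y)}$. Thus \eqref{eq:jensen}, with the weights $\lambda_j(y)$, gives
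\[
0\leq\sum_{j=0}^d\lambda_j(y)\abs{u(x_j)}^q-\abs{\cA u(y)}^q\leq dq^2\eps^2\norm u_\infty^{q-2}\abs{\nabla\cA u(y)}^2 .
\]
Integrate over $T$, sum over $x$ and $\sigma$, and use \eqref{eq:sums}. This proves the estimate, and the case $q=2$ shows that $\cA u\in H^1(\R^d)$.
\end{proof}

In the opposite direction we use the usual discretization by cell averages (see, e.g., \cite{HY}),
\[
\cR v(x):=\eps^{-d}\int_{x+[0,\eps]^d}v(y)\,dy,\qquad x\in\Vd .
\]

\begin{lemma}\label{lem:res}
Let $v\in H^1(\R^d)\cap L^\infty(\R^d)$ and $q\geq2$. Then $\cR v\in H^1(\Vd)$, $D(\cR v)\leq D(v)$, and
\[
0\leq\norm v_q^q-\norm{\cR v}_q^q\leq q^2\eps^2\norm v_\infty^{q-2}D(v).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on each cell gives
\[
D(\cR v)\leq\eps^{-2}\sum_{i=1}^d\norm{v(\cdot+\eps e_i)-v}_2^2\leq D(v).
\]
On the cell $K=x+[0,\eps]^d$, apply \eqref{eq:jensen} with the normalized Lebesgue measure, followed by the Poincar\'e inequality $\int_K\abs{v-\cR v(x)}^2\leq(\eps/\pi)^2\int_K\abs{\nabla v}^2$. Summing over $x$ completes the proof.
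\end{proof}

\section{Proofs of Theorems \ref{th:action} and \ref{th:energy}}\label{sec:limit}

Throughout this section $p\in(2,2^*)$, so that $\beta:=\frac{d(p-2)}{2p}<1$. For $X\in\{\Vd,\R^d\}$, set
\[
m_X:=\inf_{u\in H^1(X)\setminus\{0\}}\frac{Q_\omega(u)}{\norm u_p^2}.
\]
Each nonzero $u$ has exactly one positive multiple satisfying $Q_\omega(u)=\norm u_p^p$. It follows that
\begin{equation}\label{eq:nehari}
\cJ_X(\omega)=\Bigl(\frac12-\frac1p\Bigr)m_X^{\frac p{p-2}},
\qquad\text{and}\qquad
Q_\omega(u)=\norm u_p^p=m_X^{\frac p{p-2}}
\end{equation}
for every action ground state $u$.

We need the classical compactness of minimizing sequences on $\R^d$, due to Lions \cite{Li} and Cazenave and Lions \cite[Theorem II.1]{CL}. Combined with the uniqueness of positive solutions \cite{Kw}, it reads as follows (see also \cite[Chapter 8]{Caz}).

\begin{proposition}\label{prop:euclid}
Let $(v_n)$ be a sequence of nonnegative functions in $H^1(\R^d)$.
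\begin{enumerate}[label=\rm(\alph*)]
\item The function $\varphi_\omega$ is an action ground state on $\R^d$. If $\norm{v_n}_p\to\norm{\varphi_\omega}_p$ and $Q_\omega(v_n)/\norm{v_n}_p^2\to m_{\R^d}$, then $\inf_y\norm{v_n(\cdot+y)-\varphi_\omega}_{H^1}\to0$.
\item Let $p<2+\frac4d$. Then $\cE_{\R^d}(\mu)=E(\varphi_{\omega_\mu})<0$. If $\norm{v_n}_2^2=\mu$ and $E(v_n)\to\cE_{\R^d}(\mu)$, then $\inf_y\norm{v_n(\cdot+y)-\varphi_{\omega_\mu}}_{H^1}\to0$.
\end{enumerate}
\end{proposition}

To apply Lemma \ref{lem:ext} to ground states, we need a bound on their maximum that is uniform in $\eps$. A standard heat kernel argument provides it.

\begin{lemma}\label{lem:sup}
If $u\in H^1(\Vd)$ is positive and $-\Delta_\eps u\leq u^{p-1}$, then $\norm u_\infty^{1-\beta}\leq C\norm u_p$.
\end{lemma}

\begin{proof}
The operator $P_t:=e^{t\Delta_\eps}$ is the transition operator of a continuous-time random walk. That is, $P_tu(x)=\eps^d\sum_yk_t(x-y)u(y)$ with $k_t\geq0$ and $\eps^d\sum_yk_t(y)=1$. By Fourier inversion and the inequality $\abs{\sin s}\geq\frac2\pi\abs s$ for $\abs s\leq\frac\pi2$,
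\[
k_t(x)\leq\int_{[-\frac\pi\eps,\frac\pi\eps]^d}\exp\Bigl(-\frac{4t}{\eps^2}\sum_{i=1}^d\sin^2\frac{\eps\xi_i}2\Bigr)\frac{d\xi}{(2\pi)^d}
\leq\int_{\R^d}e^{-4t\abs\xi^2/\pi^2}\frac{d\xi}{(2\pi)^d}\leq t^{-d/2}.
\]
Hence $(P_tu)^p\leq P_t(u^p)\leq t^{-d/2}\norm u_p^p$. With $M:=\norm u_\infty$, we obtain
\[
u=P_tu+\int_0^tP_s(-\Delta_\eps u)\,ds\leq t^{-\frac d{2p}}\norm u_p+tM^{p-1}.
\]
The choice $t=\frac12M^{2-p}$ gives $M\leq CM^\beta\norm u_p+\frac12M$, as required.
\end{proof}

We can now prove the two theorems. In both proofs $\eps$ is small.

\begin{proof}[Proof of Theorem \ref{th:action}]
Write $\varphi:=\varphi_\omega$. By Lemma \ref{lem:res} with $q=2$ and $q=p$,
\begin{equation}\label{eq:upper}
m_{\Vd}\leq\frac{Q_\omega(\cR\varphi)}{\norm{\cR\varphi}_p^2}
\leq\frac{Q_\omega(\varphi)}{(\norm\varphi_p^p-C\eps^2)^{2/p}}\leq m_{\R^d}+C\eps^2 .
\end{equation}
Let $u_\eps$ be a positive action ground state and $v_\eps:=\cA u_\eps$. By \eqref{eq:nehari} and \eqref{eq:upper}, we have $D(u_\eps)\leq\norm{u_\eps}_p^p\leq C$. By \eqref{eq:dnls} and Lemma \ref{lem:sup}, we have $\norm{u_\eps}_\infty\leq C$. Lemma \ref{lem:ext} then gives
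\begin{equation}\label{eq:compare}
Q_\omega(v_\eps)\leq Q_\omega(u_\eps),\qquad
(1-C\eps^2)\norm{u_\eps}_p^p\leq\norm{v_\eps}_p^p\leq\norm{u_\eps}_p^p,
\end{equation}
and therefore
\begin{equation}\label{eq:lower}
m_{\R^d}\leq\frac{Q_\omega(v_\eps)}{\norm{v_\eps}_p^2}\leq(1-C\eps^2)^{-2/p}\,m_{\Vd}\leq m_{\Vd}+C\eps^2 .
\end{equation}
Part (i) follows from \eqref{eq:nehari}, \eqref{eq:upper} and \eqref{eq:lower}.

Together with \eqref{eq:compare}, these relations also show that $Q_\omega(v_\eps)/\norm{v_\eps}_p^2\to m_{\R^d}$ and $\norm{v_\eps}_p\to\norm\varphi_p$. Proposition \ref{prop:euclid}(a) applies along every sequence $\eps_n\to0$, so $\inf_y\norm{v_\eps(\cdot+y)-\varphi}_{H^1}\to0$. To obtain (ii), choose $x_\eps$ realizing this infimum to within $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
Write $\varphi:=\varphi_{\omega_\mu}$. By Lemma \ref{lem:res}, the function $\cR\varphi$ has mass $\mu$ after multiplication by a factor $1+O(\eps^2)$, and
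\begin{equation}\label{eq:upperE}
\cE_{\Vd}(\mu)\leq E(\varphi)+C\eps^2=\cE_{\R^d}(\mu)+C\eps^2<0 .
\end{equation}
Let $u_\eps$ be a positive energy ground state and $M:=\norm{u_\eps}_\infty$. By \eqref{eq:upperE}, we have $D(u_\eps)<\frac2p\norm{u_\eps}_p^p$, and in particular $\cL(u_\eps)>0$. So Lemma \ref{lem:sup} applies by \eqref{eq:dnls}, and
\[
M^{1-\beta}\leq C\norm{u_\eps}_p\leq C\mu^{1/p}M^{1-2/p}.
\]
The condition $p<2+\frac4d$ means that $\beta<\frac2p$. Hence $M\leq C$, and consequently $\norm{u_\eps}_p\leq C$ and $D(u_\eps)\leq C$.

By Lemma \ref{lem:ext}, there is $t_\eps=1+O(\eps^2)$ such that $t_\eps\cA u_\eps$ has mass $\mu$, and
\[
\cE_{\R^d}(\mu)\leq E(t_\eps\cA u_\eps)\leq\cE_{\Vd}(\mu)+C\eps^2 .
\]
With \eqref{eq:upperE}, this proves (i) and shows that $E(t_\eps\cA u_\eps)\to\cE_{\R^d}(\mu)$. Since $t_\eps\to1$, Proposition \ref{prop:euclid}(b) gives $x_\eps$ such that $(\cA u_\eps)(\cdot+x_\eps)\to\varphi$ in $H^1(\R^d)$. Using Lemma \ref{lem:ext} once more, and testing \eqref{eq:nls} with $\varphi$, we conclude that
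\[
\cL(u_\eps)\to\frac{\norm\varphi_p^p-D(\varphi)}{\mu}=\omega_\mu .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:critical}}\label{sec:critical}

In this section $d\geq3$, $\eps=1$ and $p=2^*$, and we write $S:=S_{\Z^d}$ and $\Delta:=\Delta_1$. Lemma \ref{lem:ext} and the Sobolev inequality for $\cA u$ give
\begin{equation}\label{eq:key}
1\leq\Bigl(\frac{D(u)}{S_{\R^d}}\Bigr)^{p/2}+dp^2\norm u_\infty^{p-2}D(u)
\qquad\text{for all }u\in C_c(\Z^d)\text{ with }\norm u_p=1 .
\end{equation}
Since $\norm u_\infty\leq\norm u_p=1$, this bounds $D(u)$ away from zero. Thus $D^{1,2}(\Z^d)$ is a Hilbert space of functions, continuously embedded in $\ell^p(\Z^d)$, and $S>0$.

We first show that the strict inequality implies the rest of the theorem.

\begin{lemma}\label{lem:attained}
If $S<S_{\R^d}$, then $S$ is attained by a positive solution $u\in D^{1,2}(\Z^d)$ of \eqref{eq:le}.
\end{lemma}

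\begin{proof}
Take $u_n\in C_c(\Z^d)$ with $\norm{u_n}_p=1$ and $D(u_n)\to S$. After taking absolute values and translating, we may assume that $u_n\geq0$ and $u_n(0)=\norm{u_n}_\infty$. Along a subsequence, $u_n$ converges weakly in $D^{1,2}(\Z^d)$, and hence pointwise, to some $w\geq0$ with $\norm w_p\leq1$. Passing to the limit in \eqref{eq:key}, we get
\[
1\leq(S/S_{\R^d})^{p/2}+dp^2S\,w(0)^{p-2}.
\]
Since $S<S_{\R^d}$, it follows that $w(0)>0$.

Fix $x\in\Z^d$ and $t\in\R$, and let $\delta_x$ be the indicator function of $\{x\}$. The inequality $D(u_n+t\delta_x)\geq S\norm{u_n+t\delta_x}_p^2$ reads
\[
D(u_n)-2t\Delta u_n(x)+2dt^2\geq S\bigl(1-u_n(x)^p+\abs{u_n(x)+t}^p\bigr)^{2/p}.
\]
Letting $n\to\infty$, we obtain
\[
S-2t\Delta w(x)+2dt^2\geq S\bigl(1-w(x)^p+\abs{w(x)+t}^p\bigr)^{2/p}\qquad\text{for all }t\in\R .
\]
The two sides are equal at $t=0$, so their derivatives there are equal too. That is,
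\begin{equation}\label{eq:el}
-\Delta w=Sw^{p-1}\quad\text{in }\Z^d .
\end{equation}
A zero of $w$ would spread to its neighbours by \eqref{eq:el}, and then to the origin. Hence $w>0$.

Finally, we may test \eqref{eq:el} with $w$, because $C_c(\Z^d)$ is dense in $D^{1,2}(\Z^d)$ and $w^{p-1}\in\ell^{p/(p-1)}(\Z^d)$. This gives
\[
S\norm w_p^p=D(w)\geq S\norm w_p^2,
\]
so $\norm w_p\geq1$. Therefore $\norm w_p=1$ and $D(w)=S$. The function $u:=S^{1/(p-2)}w$ attains $S$ and solves \eqref{eq:le}.
\end{proof}

It remains to compare the two constants.

\begin{lemma}\label{lem:gap}
For every $d\geq3$, we have $S<2d-1<S_{\R^d}$.
\end{lemma}

\begin{proof}
Let $u$ equal $1$ at the origin, $\frac1{2d}$ at its $2d$ neighbours, and $0$ elsewhere. Then $\norm u_p>1$ and
\[
D(u)=2d\Bigl(1-\frac1{2d}\Bigr)^2+2d(2d-1)\Bigl(\frac1{2d}\Bigr)^2=2d-1 .
\]
Hence $S<2d-1$.

By the theorem of Aubin \cite{Au} and Talenti \cite{Ta},
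\[
S_{\R^d}=\pi d(d-2)\Bigl(\frac{\Gamma(d/2)}{\Gamma(d)}\Bigr)^{2/d}.
\]
In particular $S_{\R^3}=3(\pi/2)^{4/3}>5$, because $(\pi/2)^4>(3/2)^4>5>(5/3)^3$. Now let $d\geq4$. Log-convexity gives $\Gamma(t+\frac12)^2\leq\Gamma(t)\Gamma(t+1)=t\,\Gamma(t)^2$. Using this $d$ times, and then the arithmetic--geometric mean inequality, we find
\[
\Bigl(\frac{\Gamma(d)}{\Gamma(d/2)}\Bigr)^{2/d}\leq\Bigl(\prod_{j=0}^{d-1}\frac{d+j}2\Bigr)^{1/d}\leq\frac{3d}4 .
\]
Thus $S_{\R^d}\geq\frac{4\pi}3(d-2)>4(d-2)\geq2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
Combine Lemmas \ref{lem:gap} and \ref{lem:attained}.
\end{proof}

\section{Further remarks}

The error in Lemma \ref{lem:ext} is governed by $\eps^2\norm u_\infty^{p-2}$, and this quantity accounts for both kinds of behaviour. For $p<2^*$, Lemma \ref{lem:sup} makes it $O(\eps^2)$ on ground states, so the lattice problem converges to the Euclidean one. For $p=2^*$, it is invariant under the scaling $u\mapsto\eps^{-(d-2)/2}u(\cdot/\eps)$ from $\Z^d$ to $\Vd$. The gap in Lemma \ref{lem:gap} then keeps it away from zero along normalized minimizing sequences, and this produces the extremal function.

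We have not treated the remaining results of \cite{HJ}, which concern supercritical limits, multiplicity, Gagliardo--Nirenberg constants and metric grids.

\end{document}
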